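\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,paralist,fullpage}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Wealth Condensation from Aggregate Risk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the canonical incomplete-markets model, wealth cannot have a heavier tail than income. Stachurski and Toda (2019), who proved this, conjectured that the result extends to economies with aggregate risk. We show that it does not. We study ex ante identical, infinitely lived households with isoelastic utility who trade a single Lucas tree, so that all of them earn the same return and have the same discount factor. Labor income is proportional to dividends up to aggregate and idiosyncratic shocks of size $\eps$. Suppose that relative risk aversion exceeds one, the labor share is countercyclical, and $\eps$ is small. Then in every equilibrium, and for every $q>0$, the richest fraction $q$ of households owns a share $1-O(\eps)$ of the asset on average over time, with an error that does not depend on $q$. This holds even if income takes finitely many values and all households start out equal. Consequently, no moment of wealth of order above one stays bounded, and there is no stationary equilibrium. If the labor share is instead procyclical, the cross-section of wealth does inherit the tail of income.
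\end{abstract}

\section{Introduction}

Wealth is far more concentrated than earnings, and the model of Bewley (1986), Huggett (1993), and Aiyagari (1994) has trouble explaining why. Under standard preferences, bounded income leads to bounded wealth (Schechtman and Escudero, 1977; A\c{c}{\i}kg\"oz, 2018). More generally, Stachurski and Toda (2019, 2020) prove an impossibility theorem for infinitely lived households with a constant discount factor who save at a constant interest rate: if income is light-tailed then so is wealth, and if income is heavy-tailed then the tail of wealth is no heavier. To obtain heavier tails with infinite lives, the literature lets households differ in their returns (Benhabib, Bisin, and Zhu, 2015; Ma, Stachurski, and Toda, 2020) or in their patience (Krusell and Smith, 1998; Toda, 2019).

A constant interest rate rules out aggregate shocks. Stachurski and Toda conjecture that their results nevertheless ``extend to models with aggregate risk.''\footnote{See the remark following Definition 3.4 in arXiv:1807.08404. We are not aware of an earlier proof or refutation.} The conjecture is natural, since a shock to a common return multiplies everybody's wealth by the same number. In this paper, we show that it is false. Aggregate risk can lead a vanishing fraction of households to own nearly all wealth, while income, prices, and aggregate wealth remain bounded. Borrowing a term from Bouchaud and M\'ezard (2000), we say that wealth \textsl{condenses}.

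Section \ref{sec:setup} describes the economy. As in Krusell and Smith (1998), households cannot borrow and save in one asset with a common risky return. We take this asset to be a Lucas (1978) tree. Labor income is a fixed multiple of the dividend plus shocks of size $\eps$, which have an aggregate and an idiosyncratic part. The average labor share and the volatility of dividends are unrestricted.

Section \ref{sec:example} explains the mechanism in two examples. When the labor share is countercyclical, labor income is a hedge against the asset. This induces an unconstrained household to sell on average, and to first order the number of shares she sells does not depend on her wealth. To clear the market, prices must induce purchases, and these increase linearly with wealth. The two forces together move shares from the poor to the rich.

Turning this into a proof requires control over prices, which depend on the whole wealth distribution. Section \ref{sec:recursive} shows that an equilibrium exists and that every equilibrium price is within $O(\eps)$ of the no-trade price. Section \ref{sec:motion} derives the law of motion of individual holdings, with error bounds that are uniform over wealth levels, dates, and equilibria.

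Section \ref{sec:condense} contains the main result, Theorem \ref{thm:main}. If an explicit statistic $D$ of the primitives is negative, as it is with a countercyclical labor share, then wealth condenses in every equilibrium and from every initial distribution. The proof compares the population with a hypothetical investor who has no labor income. Her holdings would grow exponentially if ownership remained dispersed, but such growth is incompatible with market clearing. Section \ref{sec:converse} shows that the sign condition cannot be dropped: if $D>0$, the cross-section of wealth inherits the tail of income. Section \ref{sec:discussion} discusses the scope of the results.

Extreme concentration is known to arise in other settings. In Becker (1980) the most patient household ends up with all capital. In Fernholz and Fernholz (2014) and Toda (2026) top shares approach one when returns are idiosyncratic. Closest in spirit are Beker and Chattopadhyay (2010), who show that one of two agents with different endowment processes can vanish when they trade a single asset, even though her beliefs are correct. Our households, in contrast, have the same preferences, beliefs, returns, and income process. Our result also bears on equilibrium theory. For production economies with aggregate shocks, Miao (2006) and Cao (2020) prove that equilibria exist, and Cao also obtains an ergodic measure. In our exchange economy equilibria exist, but none is stationary.

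\section{Setup}\label{sec:setup}

Time is discrete, $t=0,1,\ldots$. The aggregate states $z_t$ are i.i.d.\ on a finite set, and $z^t=(z_0,\ldots,z_t)$. A tree in unit supply pays the dividend $d_t=d(z_t)>0$ and trades at the price $p_t=p_t(z^t)>0$. There is a unit mass of households. Each chooses consumption $C_t$ and shares $\theta_{t+1}$ to maximize
\[
\EE\sum_{t=0}^\infty\beta^t u(C_t)\quad\text{subject to}\quad C_t+p_t\theta_{t+1}=(p_t+d_t)\theta_t+y_t,\qquad\theta_{t+1}\geq0,
\]
where $u(C)=C^{1-\gamma}/(1-\gamma)$, $\gamma>1$, and $\beta\in(0,1)$. Labor income is
\[
y_t=d_t\big[\rho+\eps(\eta_t+e_t)\big],\qquad\eta_t=\eta(z_t),\qquad0<\eps<\rho.
\]
The idiosyncratic shocks $e_t$ are i.i.d.\ across dates and households and independent of the aggregate states. They are non-degenerate and bounded below, with mean zero and finite variance. Initial holdings $\theta_0\geq0$ are independent of all shocks and have an arbitrary distribution with mean one. Households observe $(z_t,e_t)$ before they choose in period $t$.

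We write $\av{X}$ for the cross-sectional mean of $X$, that is, its expectation over $\theta_0$ and the idiosyncratic shocks with the aggregate states held fixed. An \emph{equilibrium} is a price process at which optimal holdings satisfy $\av{\theta_{t+1}}=1$ after every history $z^t$. We do not require prices to be Markovian. Let $\mu_t$ be the cross-sectional distribution of $\theta_t$, which depends only on $z^{t-1}$, and let $S_t(q)$ be the share of the tree held by the richest fraction $q$ of households.

Define $\omega_t=d_t^{1-\gamma}$ and $A=\beta/(1-\beta)$. We normalize
\begin{equation}\label{eq:norm}
\EE[\omega_t]=1,\qquad\EE[\omega_t\eta_t]=0,\qquad\eta_t+e_t\geq-1.
\end{equation}
These conditions fix the unit of the good, the split between $\rho$ and $\eps\eta$, and the scale of $\eps$. Our results turn on the sign of
\begin{equation}\label{eq:D}
D=\EE[f_t],\qquad\text{where}\qquad f_t=\frac{\omega_t\,\eta_t}{(1+\rho)(A+\omega_t)}.
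\end{equation}
The labor share is increasing in $\eta_t$. We call it \emph{countercyclical} if $\eta$ is a non-constant, non-increasing function of the dividend. In this case $D<0$. Indeed, $\eta$ then changes sign from negative to positive at some value $\omega^*$ of $\omega$, and by \eqref{eq:norm}
\[
(1+\rho)D=\EE\Big[\omega_t\eta_t\Big(\frac1{A+\omega_t}-\frac1{A+\omega^*}\Big)\Big]<0.
\]
Symmetrically, $D>0$ if the labor share is \emph{procyclical}.

Throughout, we fix all primitives other than $\eps$ and $\mu_0$. ``For small $\eps$'' means for all $\eps$ below a positive threshold, and $K$ denotes a constant that may change from line to line. Neither the threshold nor $K$ depends on $\eps$, $\mu_0$, the equilibrium, the history, or $q$.

\section{Examples on the Cyclicality of the Labor Share}\label{sec:example}

\begin{example}[Countercyclical labor share]\label{ex:counter}
Let $\gamma=2$, $\beta=0.95$, and $\rho=2$, so that $A=19$ and the labor share is close to two thirds. Recessions and booms are equally likely. In a recession $(\omega,\eta)=(1.1,\,0.45)$, and in a boom $(\omega,\eta)=(0.9,\,-0.55)$. The idiosyncratic shock equals $\pm0.45$ with equal probability, and everybody starts with one share.

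For $\eps=0$ there is no trade at the price $p_t=Ad_t^\gamma$. Hold this price fixed and let $\eps$ be small. To first order, an unconstrained household buys $\eps\,\omega_t(\eta_t+e_t)/(A+\omega_t)$ shares in period $t$. Averaging over her own shock, she buys $0.495\,\eps/20.1$ shares in a recession and sells $0.495\,\eps/19.9$ shares in a boom. She is thus a net seller, by an amount that does not depend on her wealth. In equilibrium, prices adjust until rich households absorb these sales. Although income takes only four values, Theorem \ref{thm:main} shows that wealth condenses.
\end{example}

\begin{example}[Procyclical labor share]\label{ex:pro}
Reverse the sign of $\eta$ in Example \ref{ex:counter}. Households are now net buyers at the no-trade price, and equilibrium prices must make the rich sell. By Theorem \ref{thm:converse}, for small $\eps$ even the largest holding in the population has an expectation that is bounded over time.
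\end{example}

\section{Preliminary Analysis: Optimal Plans and Prices}\label{sec:recursive}

It is convenient to measure consumption in units of the dividend. Let
\[
c_t=\frac{C_t}{d_t},\qquad P_t=p_td_t^{-\gamma},\qquad\kappa_t=\frac{\omega_t}{P_t+\omega_t},\qquad x_t=\theta_t+\rho+\eps\kappa_t(\eta_t+e_t).
\]
Period utility is then $\omega_tu(c_t)$, and the budget constraint becomes
\begin{equation}\label{eq:budget}
x_t=\kappa_tc_t+(1-\kappa_t)(\theta_{t+1}+\rho).
\end{equation}
For a positive random variable $X$ realized at $t+1$, define the certainty equivalent
\[
\MM_t[X]=\Big(\frac{\beta}{P_t}\,\EE_t\big[(P_{t+1}+\omega_{t+1})X^{-\gamma}\big]\Big)^{-1/\gamma},
\]
where $\EE_t$ integrates over $(z_{t+1},e_{t+1})$. As a multiple of a power mean with negative exponent, $\MM_t$ is increasing, concave, and homogeneous of degree one. The next lemma collects standard facts. Its last part is the concavity theorem of Carroll and Kimball (1996) in our setting.

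\begin{lemma}[Optimal Plans]\label{lem:rec} Fix a positive price process.
\begin{compactenum}[i)]
\item The optimal plan is unique. After each $z^t$, both $c_t$ and $\theta_{t+1}$ are non-decreasing functions of $x_t$, and
\begin{equation}\label{eq:euler}
c_t\leq\MM_t[c_{t+1}],\quad\text{with equality if }\theta_{t+1}>0.
\end{equation}
\item Let $P$ be bounded, and let $\lambda_T(z^T)>0$ be bounded away from zero. Solve \eqref{eq:budget} and \eqref{eq:euler} backward from the terminal rule $c_T=\lambda_Tx_T$. As $T\to\infty$, the resulting rules converge pointwise to the optimal ones.
\item If $P$ is bounded, then $\theta_{t+1}$ is convex in $x_t$.
\end{compactenum}
\end{lemma}

\begin{proof}
Utility is negative and never trading is feasible, so the value function satisfies
\begin{equation}\label{eq:value}
(\omega_t+A)\,u(\theta_t+\rho-\eps)\leq V_t\leq0.
\end{equation}
It is the unique bounded solution of the Bellman equation and is concave in $\theta_t$. In each period the household therefore maximizes the sum of a strictly concave function of $c_t$ and a concave function of $\theta_{t+1}$ subject to \eqref{eq:budget}. This gives uniqueness and monotonicity. The envelope formula $\partial V_t/\partial\theta_t=(P_t+\omega_t)c_t^{-\gamma}$ gives \eqref{eq:euler}.

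The rules in $ii)$ are optimal for the terminal value $(P_T+\omega_T)\lambda_T^{-\gamma}u(x_T)$, which is bounded uniformly in $T$. The associated date-$t$ values thus converge uniformly to $V_t$, and the unique maximizers converge as well.

For $iii)$, suppose that $c_{t+1}$ is concave in $x_{t+1}$. Then $\Gamma(\theta_{t+1})=\MM_t[c_{t+1}]$ is concave and non-decreasing. By \eqref{eq:budget} and \eqref{eq:euler}, $c_t$ is the largest $c$ such that $c\leq\Gamma(\theta')$ and $\kappa_tc+(1-\kappa_t)(\theta'+\rho)\leq x_t$ for some $\theta'\geq0$. These constraints define a convex set of triples $(c,\theta',x_t)$, so $c_t$ is concave in $x_t$. Now apply $ii)$ and \eqref{eq:budget}.
\end{proof}

\begin{theorem}[Equilibrium Prices]\label{thm:prices}
An equilibrium exists. For small $\eps$, every equilibrium satisfies $|P_t-A|\leq K\eps$ after every history.
\end{theorem}

The price cannot be much below $A$, because the individual Euler inequalities aggregate. It cannot be much above $A$ either: near its highest level every shareholder would want to sell, no matter how the shares are distributed.

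\section{Holdings Follow an Almost Linear Law of Motion}\label{sec:motion}

An investor with isoelastic utility and no labor income consumes in proportion to her wealth (Levhari and Srinivasan, 1969), and very rich households behave approximately like her (Ma and Toda, 2021). We call this investor the \emph{rentier} and write $g_t$ for the growth factor of her holdings at equilibrium prices. She is only a benchmark and is not part of the economy. What matters for us is the additive gap between her plan and that of an actual household.

\begin{lemma}[Law of Motion]\label{lem:motion}
For small $\eps$ and in every equilibrium, there are $g_t$ and $a_t$, depending only on $z^t$, such that
\begin{equation}\label{eq:motion}
\theta_{t+1}=g_t(\theta_t+h_t),\qquad h_t=a_t+\eps\kappa_te_t+\Delta_t(\theta_t,e_t),
\end{equation}
and the following bounds hold:
\begin{compactenum}[i)]
\item $|g_t-1|\leq K\eps$ and $|a_t|\leq K\eps$.
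\item $-K\eps^2\leq\Delta_t(\theta,e)\leq K\eps^2\big(1+\frac1{\theta+\eps}\big)$ for all $\theta\geq0$ and all $e$ in the support.
\item $a_t\leq\eps f_t+K\eps^2$ and $g_t\leq1-\eps f_t+K\eps^2$.
\end{compactenum}
\end{lemma}

The term $a_t$ is the trade that all households have in common. The remainder $\Delta_t$ contains precautionary saving. It can be of order $\eps$ for households near the borrowing constraint, but it is of order $\eps^2$ once households are weighted by their holdings.

\section{Wealth Condenses When the Labor Share is Countercyclical}\label{sec:condense}

\begin{theorem}[Condensation]\label{thm:main}
Suppose $D<0$. For small $\eps$, every initial distribution, and every equilibrium, almost surely
\begin{equation}\label{eq:main}
\limsup_{T\to\infty}\frac1T\sum_{t<T}\av{\min\{\theta_t,L\}}\leq K\eps\qquad\text{for all }L>0,
\end{equation}
and therefore
\begin{equation}\label{eq:shares}
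\liminf_{T\to\infty}\frac1T\sum_{t<T}S_t(q)\geq1-K\eps\qquad\text{for all }q\in(0,1).
\end{equation}
\end{theorem}

The constant $K$ is the same for all $L$ and $q$. In one fixed economy, the bound in \eqref{eq:shares} thus applies to the top percent, the top millionth, and every smaller group.

The proof rests on two lemmas, both under the assumptions of the theorem. The first says that the rentier's holdings cannot grow exponentially.

\begin{lemma}\label{lem:nogrowth}
Almost surely, $\limsup_{T\to\infty}\frac1T\sum_{t<T}\log g_t\leq0$.
\end{lemma}

If there are arbitrarily rich households, then they grow almost as fast as the rentier, and exponential growth would violate market clearing. With bounded income we have to show that such households emerge. Suppose that the distribution had a finite upper end in the long run. Differences between households near that end would be magnified over time, so a household could stay close to it only by drawing nearly the best income forever. Almost no household does.

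The second lemma says that the rentier's holdings do grow if ownership is dispersed.

\begin{lemma}\label{lem:growth}
For each $q\in(0,\frac12)$, almost surely
\[
\limsup_{T\to\infty}\frac1T\sum_{t<T}\Big(\eps|D|q\av{\min\{\theta_t,(2q)^{-1/2}\}}-\log g_t\Big)\leq K\eps^2q.
\]
\end{lemma}

To prove it, we track a norm of the cross-section that is quadratic in small holdings and linear in large ones. Because it is linear at the top, market clearing keeps it bounded. Because it is smooth, idiosyncratic shocks affect it only at order $\eps^2$. The common sales $a_t$ lower it at order $\eps$ unless nearly all shares are held at the very top, and only the growth factor $g_t$ can make up for this loss.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Add the inequalities in Lemmas \ref{lem:nogrowth} and \ref{lem:growth} and divide by $\eps|D|q$. This gives \eqref{eq:main} for all $L\leq(2q)^{-1/2}$. Now let $q\to0$ along a sequence. Households outside the richest fraction $q$ hold at most $1/q$ shares each, so $1-S_t(q)\leq\av{\min\{\theta_t,1/q\}}$, and \eqref{eq:shares} follows.
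\end{proof}

Stachurski and Toda (2019) measure the tail of a process $X_t\geq0$ by its polynomial decay rate, $\sup\{s\geq0:\sup_t\EE[X_t^s]<\infty\}$. Their theorem says that the rate of wealth is at least that of income. Wealth in their sense is $W_t=(p_t+d_t)\theta_t+y_t$.

\begin{corollary}\label{cor:tail}
Suppose $D<0$ and $\eps$ is small. In every equilibrium, aggregate wealth $\av{W_t}$ is bounded, but $\sup_t\EE[W_t^s]=\infty$ and, almost surely, $\sup_t\av{W_t^s}=\infty$ for all $s>1$. Thus wealth has decay rate one, whereas income has decay rate at least two and may be bounded.
\end{corollary}

\begin{corollary}\label{cor:stationary}
Suppose $D<0$ and $\eps$ is small. There is no stationary equilibrium. That is, one cannot draw $\mu_0$ and an associated equilibrium at random, independently of $z_0,z_1,\ldots$, in such a way that $\mu_t$ has the same law at all dates.
\end{corollary}

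Corollary \ref{cor:tail} refutes the conjecture for light-tailed as well as heavy-tailed income. It does so whether tails are measured unconditionally or in the realized cross-sections. A decay rate of one is the lowest that is compatible with a bounded mean.

\section{Tails are Inherited When the Labor Share is Procyclical}\label{sec:converse}

Let $\|X\|$ denote any one of the following cross-sectional norms: $\av{|X|^s}^{1/s}$ for some $s\geq1$, the essential supremum of $|X|$, or $\inf\{b>0:\av{\exp(|X|/b)}\leq2\}$. They are finite when $X$ has a moment of order $s$, is bounded, or has exponentially decaying tails, respectively.

\begin{theorem}[Tail Inheritance]\label{thm:converse}
Suppose $D>0$. For small $\eps$, every equilibrium, and each of these norms,
\[
\sup_t\EE\,\|\theta_t\|\leq\|\theta_0\|+K\,\big\|1+|e_0|\big\|.
\]
\end{theorem}

Here the rentier's holdings shrink on average, so past income shocks are forgotten at a geometric rate. This is the logic of Stachurski and Toda's theorem. Without aggregate risk, market clearing always forces prices at which the rentier's holdings shrink. With aggregate risk it need not, because the rentier and a typical household are exposed to different risks.

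\section{Discussion}\label{sec:discussion}

Differences in returns or patience are not needed for wealth to be much more concentrated than income. Nor does aggregate risk have to be large: any non-degenerate dividend risk can be combined with a countercyclical labor share, and Theorem \ref{thm:main} then applies for small $\eps$. The result also matters for computation. A numerical solution that caps holdings at some level $L$ has $\av{\min\{\theta_t,L\}}=1$ at all dates. By \eqref{eq:main}, it misrepresents the long-run distribution of our economy however large $L$ is.

Our theorems have limits. They concern i.i.d.\ shocks, $\gamma>1$, and $D\neq0$. We have not quantified the threshold for $\eps$ or the speed of condensation, and we make no claim about calibrated economies with large and persistent earnings risk. Finally, the common return in our economy is risky. Whether the impossibility theorem survives in the narrower class of economies in which the only asset is a one-period safe bond with a fluctuating interest rate is a question that we do not answer.

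\section*{Appendix}

We drop the subscript $t$ when no confusion can arise and mark date $t+1$ with a prime. Let $\xi=\eta+e\geq-1$ and $\bar c=1+\rho+\eps\eta\geq1$.

\bigskip
\noindent{\bf Proof of Theorem \ref{thm:prices}:} At arbitrary prices, if $\av\theta=1$, the budget constraint gives
\begin{equation}\label{eq:aggregate}
\av c=\bar c-\frac P\omega\big(\av{\theta'}-1\big).
\end{equation}

\noindent\textsl{High prices.} The continuation value $J(\theta')=\beta\,\EE_tV_{t+1}$ is concave, and by \eqref{eq:value} it lies between $Au(\theta')$ and $0$. If $\theta'>0$, the first-order condition therefore gives
\[
Pc^{-\gamma}\leq\frac{J(\theta')-J(\theta'/2)}{\theta'/2}\leq\frac A{\gamma-1}\Big(\frac{\theta'}2\Big)^{-\gamma}.
\]
Hence $c\geq((\gamma-1)P/A)^{1/\gamma}\,\theta'/2$ for every household. By \eqref{eq:aggregate}, there is a constant $\overline P$ such that, whatever the other prices are,
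\begin{equation}\label{eq:high}
\av\theta=1\text{ and }\av{\theta'}\geq1\quad\Longrightarrow\quad P\leq\overline P.
\end{equation}
In particular, all equilibrium prices are bounded by $\overline P$.

\medskip\noindent\textsl{Low prices.} Suppose that all prices are at most $2\overline P$. By \eqref{eq:euler}, Jensen's inequality with the weights $\omega'$, and next period's budget constraint,
\[
c\leq(P/\beta)^{1/\gamma}\,\EE_t[\omega'c']\leq(P/\beta)^{1/\gamma}\big[(2\overline P+1)\theta'+\rho\big].
\]
By \eqref{eq:aggregate}, there is a constant $\underline P\in(0,\overline P)$ such that
\begin{equation}\label{eq:low}
\av\theta=1\text{ and }\av{\theta'}\leq1\quad\Longrightarrow\quad P\geq\underline P.
\end{equation}

\noindent\textsl{Existence.} The price processes with values in $I=[\underline P/2,\,2\overline P]$ form a convex set that is compact in the product topology. On this set, value functions are continuous as uniform limits of finite-horizon values, and optimal rules are continuous by the maximum theorem. Since $\theta'\leq K(1+\theta+|e|)$, each $\av{\theta_{t+1}}$ is continuous by dominated convergence. Consider the map that replaces each $P_t$ by the point of $I$ closest to $P_t+\av{\theta_{t+1}}-1$. It has a fixed point by the Schauder--Tychonoff theorem. At the fixed point, suppose that $\av{\theta_t}=1$. If $\av{\theta_{t+1}}>1$ then $P_t=2\overline P$, contradicting \eqref{eq:high}. If $\av{\theta_{t+1}}<1$ then $P_t=\underline P/2$, contradicting \eqref{eq:low}. By induction, all markets clear.

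\medskip\noindent\textsl{Lower bound.} Fix any equilibrium, so that $\av c=\bar c$. In \eqref{eq:euler}, replacing $c'$ by its mean over $e'$ raises the right-hand side. Averaging over households and using the concavity of $\MM_t$ then yields $\bar c\leq\MM_t[\bar c\,']$, that is,
\[
P\bar c^{\,-\gamma}\geq\beta\,\EE_t\big[(P'+\omega')(\bar c\,')^{-\gamma}\big].
\]
Let $\zeta_t=\bar c_t/\max_z\bar c\in[1-K\eps,1]$. Iterating the last inequality gives $P_t\geq A\zeta_t^\gamma\geq A-K\eps$.

\medskip\noindent\textsl{Upper bound.} We claim that $c\geq\zeta(\theta+\rho-\eps)$. The terminal rule $c_T=x_T$ has this property, so by Lemma \ref{lem:rec} $ii)$ it suffices to check one backward step. If the claim holds at $t+1$ and fails at $t$, the household consumes less than her dividends and labor income, so $\theta'>\theta\geq0$. Then
\[
c=\MM_t[c']\geq\MM_t[\zeta'](\theta'+\rho-\eps)\geq\zeta(\theta+\rho-\eps),
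\]
a contradiction.

Let $m=\MM_t[\zeta']$ and suppose that $m\geq1$. Then $c\geq m\theta'+\rho-\eps$ for all households. For $\theta'>0$ this follows from the claim and \eqref{eq:euler}, and for $\theta'=0$ from the budget constraint. Averaging gives $m\leq\bar c-\rho+\eps$. So $m\leq1+K\eps$ in all cases. With $P^*\leq\overline P$ denoting the supremum of all prices, we also have
\[
m\geq(1-K\eps)\Big(\frac{P_t}{\beta(P^*+1)}\Big)^{1/\gamma}.
\]
Hence $P^*\leq(1+K\eps)\beta(P^*+1)$, which implies $P^*\leq A+K\eps$ for small $\eps$. \qed

\bigskip
\noindent{\bf Proof of Lemma \ref{lem:motion}:} By Theorem \ref{thm:prices}, $|\kappa-\omega/(A+\omega)|\leq K\eps$, and $\kappa\in[\underline\kappa,1-\underline\kappa]$ for a constant $\underline\kappa>0$.

\medskip\noindent\textsl{The rentier.} Her consumption per share $\lambda_t$ solves
\begin{equation}\label{eq:lambda}
\frac1{\lambda}=\kappa+\frac{1-\kappa}{m},\qquad m=\MM_t[\lambda'].
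\end{equation}
Note that $1/m$ is the $L^\gamma$ norm of $1/\lambda'$ for a measure of total mass $\beta(\EE_tP'+1)/P=1+O(\eps)$. As a map on bounded non-negative processes $1/\lambda$, the right-hand side of \eqref{eq:lambda} is thus a contraction in the supremum norm with modulus at most $1-\underline\kappa/2$. It moves the constant $1$ by $O(\eps)$. So \eqref{eq:lambda} has a solution with $|\lambda-1|\leq K\eps$. Set
\[
g=\frac{1-\kappa\lambda}{1-\kappa},
\]
and fix $K_0$ such that $|g-1|\leq K_0\eps$.

\medskip\noindent\textsl{Income shocks have a second-order value.} There is a constant $K_1$ such that
\begin{equation}\label{eq:CE}
m(Y-K_1\eps^2)\leq\MM_t\big[\lambda'(Y+\eps\kappa'\xi')\big]\leq m(Y+K_1\eps^2)\qquad\text{for all }Y\geq\rho/2.
\end{equation}
To see this, write the middle term as $mY\big(\tilde\EE[(1+Z)^{-\gamma}]\big)^{-1/\gamma}$. Here $Z=\eps\kappa'\xi'/Y\geq-\frac12$, and $\tilde\EE$ has a bounded density proportional to $(P'+\omega')(\lambda')^{-\gamma}$. By \eqref{eq:norm},
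\[
\tilde\EE[\kappa'\xi']=\frac{\EE_t[\omega'\eta'(\lambda')^{-\gamma}]}{\EE_t[(P'+\omega')(\lambda')^{-\gamma}]}=O(\eps).
\]
The upper bound in \eqref{eq:CE} follows from Jensen's inequality. For the lower bound, the inequality $(1+Z)^{-\gamma}\leq1-\gamma Z+KZ^2$ gives $\tilde\EE[(1+Z)^{-\gamma}]\leq1+K\eps^2/Y$, and $(1+s)^{-1/\gamma}\geq1-s$ for $s\geq0$.

\medskip\noindent\textsl{Bounds on consumption.} Choose constants $M$ and then $B$ such that
\[
(M-1)\underline\kappa\geq4(1+K_0\rho),\qquad\sqrt{\underline\kappa B}>M+K_0\rho,\qquad\underline\kappa B\geq2K_1,
\]
and define
\[
\delta=K_1\eps^2/\underline\kappa,\qquad v=x-\rho+M\eps\geq\theta+(M-1)\eps,\qquad w=B\eps^2(1+1/v).
\]
We show that
\begin{equation}\label{eq:sandwich}
\lambda(x-w)\leq c\leq\lambda(x+\delta).
\end{equation}
The terminal rule $c_T=\lambda_Tx_T$ satisfies \eqref{eq:sandwich}. By Lemma \ref{lem:rec} $ii)$, we may thus assume \eqref{eq:sandwich} at $t+1$ and prove it at $t$.

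For the upper bound, \eqref{eq:euler} and \eqref{eq:CE} give $c\leq m(\theta'+\rho+\delta+K_1\eps^2)$. By \eqref{eq:budget} and \eqref{eq:lambda},
\[
x\geq c/\lambda-(1-\kappa)(\delta+K_1\eps^2)\geq c/\lambda-\delta.
\]

For the lower bound, suppose that $c<\lambda(x-w)$. By \eqref{eq:budget}, $\theta'+\rho>gx+\kappa\lambda w/(1-\kappa)$. Since $0<x\leq v+\rho$ and $\lambda\geq\frac12$,
\begin{equation}\label{eq:next}
\theta'>(1-K_0\eps)v-(M+K_0\rho)\eps+\underline\kappa w/2.
\end{equation}
For small $\eps$, the right-hand side is at least
\[
\frac v2+\frac{\underline\kappa B\eps^2}{2v}-(M+K_0\rho)\eps\geq\big(\sqrt{\underline\kappa B}-M-K_0\rho\big)\eps>0,
\]
so \eqref{eq:euler} holds with equality. By \eqref{eq:next} and the choice of $M$, we also have
\[
v'\geq\theta'+(M-1)\eps\geq(1-K_0\eps)v-(1+K_0\rho)\eps\geq(1-\underline\kappa/2)v.
\]
Hence $w'\leq\bar w$, where $\bar w=w/(1-\underline\kappa/2)=O(\eps)$. Applying \eqref{eq:CE} with $Y=\theta'+\rho-\bar w\geq\rho/2$ gives $c\geq m(\theta'+\rho-\bar w-K_1\eps^2)$. By \eqref{eq:budget} and \eqref{eq:lambda},
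\[
x\leq c/\lambda+(1-\underline\kappa)(\bar w+K_1\eps^2)\leq c/\lambda+(1-\underline\kappa/2)w+K_1\eps^2\leq c/\lambda+w.
\]
This contradicts $c<\lambda(x-w)$ and proves \eqref{eq:sandwich}.

\medskip\noindent\textsl{The law of motion.} By \eqref{eq:budget}, $\theta'+\rho=gx+\kappa(\lambda x-c)/(1-\kappa)$. This is \eqref{eq:motion} with
\[
a=\rho(1-1/g)+\eps\kappa\eta,\qquad\Delta=\frac{\kappa(\lambda x-c)}{g(1-\kappa)}.
\]
Part $i)$ is immediate, and $ii)$ follows from \eqref{eq:sandwich}. Averaging \eqref{eq:motion} and using market clearing gives $1/g=1+a+\av\Delta$. Solving,
\[
(1+\rho)(1-1/g)=-\eps\kappa\eta-\av\Delta,\qquad(1+\rho)a=\eps\kappa\eta-\rho\av\Delta.
\]
Since $\av\Delta\geq-K\eps^2$ and $\kappa\eta=(1+\rho)f+O(\eps)$, part $iii)$ follows. \qed

\bigskip
\noindent{\bf Proof of Lemma \ref{lem:nogrowth}:} Let $U_q(\mu_t)=S_t(q)/q\in[1,1/q]$ be the mean holding of the richest fraction $q$. The shock $e_t$ has mean zero and is independent of $\theta_t$. By Lemma \ref{lem:motion}, the same households hold at least $g_t(U_q(\mu_t)-K\eps)$ on average one period later, so this is a lower bound for $U_q(\mu_{t+1})$. Taking logarithms and summing, for every $q$,
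\begin{equation}\label{eq:top}
\frac1T\sum_{t<T}\log g_t\leq\frac{\log(1/q)}T+\frac{K\eps}T\sum_{t<T}\frac1{U_q(\mu_t)}.
\end{equation}
If $e$ is unbounded, consider the fraction $q$ of households with the highest draws of $e_t$. By \eqref{eq:motion}, their mean holding at $t+1$ tends to infinity as $q\to0$, uniformly in $t$. So does $U_q(\mu_{t+1})$, and the lemma follows from \eqref{eq:top}. From now on, let the support of $e$ have finite endpoints $e_-<e_+$.

\medskip\noindent\textsl{A stationary limit.} Let $\mathcal P$ be the weakly compact set of probability measures on $[0,\infty)$ with mean at most one. For $\mu\in\mathcal P$ define
\[
\pi_\mu(L)=1-\int\min\{\theta,L\}\,d\mu,\qquad U_q(\mu)=\min_{0\leq L\leq1/q}\big\{L+\pi_\mu(L)/q\big\}\geq1.
\]
Both are continuous in $\mu$. If $\mu$ has mean one, then $\pi_\mu(L)=\int(\theta-L)^+d\mu$, and $U_q(\mu)$ is the mean of the top fraction $q$ (Rockafellar and Uryasev, 2002), so the two definitions agree. Call $\mu$ \emph{bounded} if $\pi_\mu(L)=0$ for some $L$, that is, if it has mean one and bounded support. If $\mu$ is not bounded, then $U_q(\mu)\to\infty$ as $q\to0$.

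The state $z_t$ is independent of the past, and $\mu_t$ depends only on the past. Applying the martingale law of large numbers to a countable dense set of functions shows that almost surely
\begin{equation}\label{eq:LLN}
\frac1T\sum_{t<T}(f_t-D)\,G(\mu_t)\to0\qquad\text{for all continuous }G:\mathcal P\to\mathbb R.
\end{equation}
Fix such a path, and suppose that $\frac1T\sum_{t<T}\log g_t$ has a positive limit along a sequence $T_j$.

Since choices depend on $(\theta,e)$ only through $x$, we can write $\theta'=\varphi_t(\theta+\eps\kappa_t(e-e_-))$. By Lemma \ref{lem:rec} and \eqref{eq:budget}, $\varphi_t:[0,\infty)\to[0,\infty)$ is non-decreasing, convex, and $1/\underline\kappa$-Lipschitz, with $\varphi_t(0)\leq K$. Under locally uniform convergence of $\varphi_t$, the vector $(z_t,g_t,\kappa_t,a_t,\varphi_t,\mu_t)$ therefore ranges over a compact metric space. Along a subsequence of $T_j$, the empirical distributions of the shifted sequence converge to a shift-invariant law $Q$ on two-sided sequences. The following properties define closed sets and hence hold $Q$-almost surely at all dates:
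\begin{compactenum}[a)]
\item $\mu_{t+1}$ is the law of $\theta'=\varphi_t(\theta+\eps\kappa_t(e-e_-))$ when $\theta\sim\mu_t$ is independent of $e$.
\item This rule satisfies \eqref{eq:motion} and the bounds in Lemma \ref{lem:motion}.
\item $\pi_{\mu_{t+1}}(K(L+1))\leq K\pi_{\mu_t}(L)$ for all $L$.
\end{compactenum}
Along the original path, c) follows from $\theta'\leq K(\theta+1)$ and market clearing.

Let $\mathcal B$ be the event that $\mu_0$ is bounded. By \eqref{eq:top}, $\EE_Q[1/U_q(\mu_0)]$ stays away from zero as $q\to0$, so $Q(\mathcal B)>0$. By c) and stationarity, $\mathcal B$ coincides up to a null set with the invariant event that every $\mu_t$ is bounded. On $\mathcal B$, let $\bar\theta_t\geq1$ be the top of the support of $\mu_t$, and let $N_t\in[1,\bar\theta_t]$ be its second moment. We derive a contradiction.

\medskip\noindent\textsl{Differences at the top expand.} Squaring \eqref{eq:motion} and using that $\mu_t$ has mean one gives
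\begin{equation}\label{eq:second}
N_{t+1}\leq g_t^2\big(N_t+2\eps f_t+K\eps^2\big).
\end{equation}
By b), $\varphi_t(v)-\varphi_t(\frac14)\geq g_t(v-\frac14-K\eps^2)$ for $v\geq\frac14$. If $v\geq\bar\theta_t/2$, then $v-\frac14\geq N_t/4$. By convexity, the slope of $\varphi_t$ on $[\bar\theta_t/2,\infty)$ is therefore at least
\[
\sigma_t=g_t(1-K\eps^2/N_t)>0.
\]
Together with \eqref{eq:second}, this yields
\[
\log\sigma_t\geq\tfrac12(\log N_{t+1}-\log N_t)-\frac{\eps f_t+K\eps^2}{N_t}.
\]
The increment $\log N_1-\log N_0$ is bounded above, so by stationarity it has mean zero on $\mathcal B$.\footnote{Truncating both logarithms from above at a level $k$ gives an increment with mean zero. Its positive and negative parts increase to those of the original increment as $k\to\infty$.} By \eqref{eq:LLN}, $\EE_Q[(f_0-D)G(\mu_0)]=0$ for all continuous $G$, and hence for all bounded Borel $G$. Taking $G=\mathbf 1_{\mathcal B}/N_0$, we obtain for small $\eps$
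\[
\EE_Q[\mathbf 1_{\mathcal B}\log\sigma_0]\geq(\eps|D|-K\eps^2)\,\EE_Q[\mathbf 1_{\mathcal B}/N_0]>0.
\]
By Birkhoff's ergodic theorem, applied backward in time, $\Pi_j=\sigma_{-1}\cdots\sigma_{-j}\to\infty$ on a subset of $\mathcal B$ of positive probability. Fix a sequence in this subset, set $\Pi_0=1$, and let $\Pi_*=\inf_j\Pi_j>0$.

\medskip\noindent\textsl{No household is near the top.} By a), $\bar\theta_{t+1}=\varphi_t(\bar\theta_t+\eps\kappa_t(e_+-e_-))$. Since $\bar\theta_t-\frac12\geq\bar\theta_t/2$, the bound on the slope implies that a household with $\theta_t\leq\bar\theta_t$ satisfies
\begin{equation}\label{eq:gap}
\bar\theta_{t+1}-\theta_{t+1}\geq\sigma_t\min\big\{\bar\theta_t-\theta_t+\eps\underline\kappa(e_+-e_t),\ \tfrac12\big\}.
\end{equation}
As $e$ is non-degenerate, we can choose $s\in(0,\frac12)$ with $\alpha=\PP[\eps\underline\kappa(e_+-e)<s]<1$. Draw $\theta_{-n}$ from $\mu_{-n}$ and apply the rules in a) until date $0$. If $\bar\theta_0-\theta_0<s\Pi_*$, then \eqref{eq:gap} and induction on $j$ give
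\[
\bar\theta_{-j}-\theta_{-j}+\eps\underline\kappa(e_+-e_{-j})<s\Pi_*/\Pi_j\leq s\qquad\text{for }j=1,\ldots,n.
\]
This has probability at most $\alpha^n$. As $n$ is arbitrary, $\mu_0$ puts no mass on $(\bar\theta_0-s\Pi_*,\bar\theta_0]$, contradicting the definition of $\bar\theta_0$. \qed

\bigskip
\noindent{\bf Proof of Lemma \ref{lem:growth}:} Let $\psi(s)=s^2/2$ for $s\in[0,1]$ and $\psi(s)=s-\frac12$ for $s\geq1$. Its derivative is $\dot\psi(s)=\min\{s,1\}$, and
\[
(s-1)^+\leq\psi(s)\leq s,\qquad\psi(s)\leq s\dot\psi(s)\leq2\psi(s).
\]
Define $b_t$ by $\av{\psi(\theta_t/b_t)}=q$. This is the Luxemburg norm of $\theta_t$ for the function $\psi/q$. Let
\[
\ell_t=\av{\min\{\theta_t,b_t\}}\leq1,\qquad n_t=\av{\theta_t\min\{\theta_t,b_t\}}.
\]
All three depend only on $z^{t-1}$. By Jensen's inequality, $\psi(1/b)\leq q\leq1/b$. As $q<\frac12$,
\begin{equation}\label{eq:bn}
(2q)^{-1/2}\leq b\leq1/q,\qquad\tfrac12\leq qb^2\leq n\leq b\leq1/q.
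\end{equation}
Moreover, $q\geq\av{(\theta/b-1)^+}=(1-\ell)/b$, so
\begin{equation}\label{eq:concentrated}
\ell\leq\tfrac12\quad\Longrightarrow\quad n\geq qb^2\geq\frac1{4q}.
\end{equation}

\noindent\textsl{One period.} Let $|\tau|\leq\frac12$. The second derivative of $\tau\mapsto\psi((1-\tau)s)$ is at most $s^2\mathbf 1_{s\leq2}\leq4\psi(s)$. Therefore
\[
\av{\psi\big((1-\tau)\theta/b\big)}\leq q-\tau n/b^2+2\tau^2q.
\]
Let $\chi(\theta)=(1-\tau)\min\{(1-\tau)\theta,b\}$. Since $\dot\psi$ is $1$-Lipschitz, we obtain
\[
b^2\Big[\av{\psi\big((1-\tau)(\theta+h)/b\big)}-q\Big]\leq-\tau n+2\tau^2qb^2+\av{\chi(\theta)h}+2\av{h^2}.
\]
By Lemma \ref{lem:motion}, $\av{h^2}\leq K\eps^2$, and the mean of $h$ given $\theta$ is at most $\eps f+K\eps^2(1+\frac1{\theta+\eps})$. Also $\chi(\theta)\geq0$ and $|\chi(\theta)-\min\{\theta,b\}|\leq3|\tau|\min\{\theta,b\}$. Using $\av\theta=1$ and $qb^2\leq n$, we find a constant $K_2$ such that
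\begin{equation}\label{eq:tau}
b^2\Big[\av{\psi\big((1-\tau)(\theta+h)/b\big)}-q\Big]\leq-\tau n+2\tau^2n+\eps f\ell+K_2(\eps|\tau|+\eps^2).
\end{equation}
Let $F=1+\max_z|f|$ and $K_3=4F^2+K_2(2F+1)$, and choose
\[
\tau=\frac{\eps f\ell+K_3\eps^2}n.
\]
For small $\eps$ we have $|\tau|\leq F\eps/n\leq2F\eps\leq\frac12$ and $2\tau^2n\leq4F^2\eps^2$. The right-hand side of \eqref{eq:tau} is then non-positive. As $\theta'=g(\theta+h)$, this means that $b'\leq gb/(1-\tau)$. Using $-\log(1-\tau)\leq\tau+\tau^2$ and $\tau^2\leq2F^2\eps^2/n$, we get
\begin{equation}\label{eq:drift}
\log b_{t+1}-\log b_t\leq\log g_t+\frac{\eps(f_t-D)\ell_t}{n_t}+\frac{K_4\eps^2-\eps|D|\ell_t}{n_t},
\end{equation}
where $K_4=K_3+2F^2$.

\medskip\noindent\textsl{Averaging over time.} The last term in \eqref{eq:drift} is at most $q(4K_4\eps^2-\eps|D|\ell_t)$. If its numerator is non-positive, this follows from $1/n_t\geq q$. If the numerator is positive, then $\ell_t<K_4\eps/|D|\leq\frac12$ for small $\eps$, and it follows from \eqref{eq:concentrated}. The middle terms in \eqref{eq:drift} are bounded martingale differences, so their time average tends to zero almost surely. The left-hand side telescopes, and $\log b_t$ is bounded by \eqref{eq:bn}. Hence, almost surely,
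\[
\limsup_{T\to\infty}\frac1T\sum_{t<T}\big(\eps|D|q\,\ell_t-\log g_t\big)\leq4K_4\eps^2q.
\]
Since $b_t\geq(2q)^{-1/2}$, the lemma follows. \qed

\bigskip
\noindent{\bf Proof of Corollaries \ref{cor:tail} and \ref{cor:stationary}:} Take $\eps$ so small that $K\eps\leq\frac12$ in Theorem \ref{thm:main}. Aggregate wealth is bounded by Theorem \ref{thm:prices}. For $s>1$, H\"older's inequality gives $\av{\theta_t^s}\geq S_t(q)^sq^{1-s}$. By \eqref{eq:shares} and Jensen's inequality, $\liminf_T\frac1T\sum_{t<T}\av{\theta_t^s}\geq2^{-s}q^{1-s}$ for all $q$. This time average therefore tends to infinity almost surely, and by Fatou's lemma so does its expectation. As $W_t\geq\theta_t\min_zd(z)$, Corollary \ref{cor:tail} follows.

If the law of $\mu_t$ did not depend on $t$, then \eqref{eq:main} and the reverse Fatou lemma would give $\EE\av{\min\{\theta_0,L\}}\leq\frac12$ for all $L$. But this expectation tends to one as $L\to\infty$. \qed

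\bigskip
\noindent{\bf Proof of Theorem \ref{thm:converse}:} By Lemma \ref{lem:motion},
\[
0\leq\theta_{t+1}\leq(1-\eps f_t+K\eps^2)\,\theta_t+K\eps(1+|e_t|).
\]
Each of the norms is monotone, and $\|\theta_t\|$ is independent of $z_t$. For small $\eps$, therefore,
\[
\EE\,\|\theta_{t+1}\|\leq(1-\eps D/2)\,\EE\,\|\theta_t\|+K\eps\,\big\|1+|e_0|\big\|.
\]
Iterating gives the result. \qed

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

A\c{c}{\i}kg\"oz, \"O. (2018). ``On the Existence and Uniqueness of Stationary Equilibrium in Bewley Economies with Production.'' \emph{Journal of Economic Theory} 173.

Aiyagari, S. R. (1994). ``Uninsured Idiosyncratic Risk and Aggregate Saving.'' \emph{Quarterly Journal of Economics} 109.

Becker, R. (1980). ``On the Long-Run Steady State in a Simple Dynamic Model of Equilibrium with Heterogeneous Households.'' \emph{Quarterly Journal of Economics} 95.

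Beker, P., and S. Chattopadhyay (2010). ``Consumption Dynamics in General Equilibrium: A Characterisation when Markets are Incomplete.'' \emph{Journal of Economic Theory} 145.

Benhabib, J., A. Bisin, and S. Zhu (2015). ``The Wealth Distribution in Bewley Economies with Capital Income Risk.'' \emph{Journal of Economic Theory} 159.

Bewley, T. (1986). ``Stationary Monetary Equilibrium with a Continuum of Independently Fluctuating Consumers.'' In \emph{Contributions to Mathematical Economics in Honor of G\'erard Debreu}.

Bouchaud, J.-P., and M. M\'ezard (2000). ``Wealth Condensation in a Simple Model of Economy.'' \emph{Physica A} 282.

Cao, D. (2020). ``Recursive Equilibrium in Krusell and Smith (1998).'' \emph{Journal of Economic Theory} 186.

Carroll, C., and M. Kimball (1996). ``On the Concavity of the Consumption Function.'' \emph{Econometrica} 64.

Fernholz, R., and R. Fernholz (2014). ``Instability and Concentration in the Distribution of Wealth.'' \emph{Journal of Economic Dynamics and Control} 44.

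Huggett, M. (1993). ``The Risk-Free Rate in Heterogeneous-Agent Incomplete-Insurance Economies.'' \emph{Journal of Economic Dynamics and Control} 17.

Krusell, P., and A. Smith (1998). ``Income and Wealth Heterogeneity in the Macroeconomy.'' \emph{Journal of Political Economy} 106.

Levhari, D., and T. N. Srinivasan (1969). ``Optimal Savings under Uncertainty.'' \emph{Review of Economic Studies} 36.

Lucas, R. (1978). ``Asset Prices in an Exchange Economy.'' \emph{Econometrica} 46.

Ma, Q., J. Stachurski, and A. A. Toda (2020). ``The Income Fluctuation Problem and the Evolution of Wealth.'' \emph{Journal of Economic Theory} 187.

Ma, Q., and A. A. Toda (2021). ``A Theory of the Saving Rate of the Rich.'' \emph{Journal of Economic Theory} 192.

Miao, J. (2006). ``Competitive Equilibria of Economies with a Continuum of Consumers and Aggregate Shocks.'' \emph{Journal of Economic Theory} 128.

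Rockafellar, R. T., and S. Uryasev (2002). ``Conditional Value-at-Risk for General Loss Distributions.'' \emph{Journal of Banking and Finance} 26.

Schechtman, J., and V. Escudero (1977). ``Some Results on `An Income Fluctuation Problem'.'' \emph{Journal of Economic Theory} 16.

Stachurski, J., and A. A. Toda (2019). ``An Impossibility Theorem for Wealth in Heterogeneous-Agent Models with Limited Heterogeneity.'' \emph{Journal of Economic Theory} 182. arXiv:1807.08404.

Stachurski, J., and A. A. Toda (2020). Corrigendum to the preceding article. \emph{Journal of Economic Theory} 188.

Toda, A. A. (2019). ``Wealth Distribution with Random Discount Factors.'' \emph{Journal of Monetary Economics} 104.

Toda, A. A. (2026). ``The Estimated Benhabib--Bisin--Luo Model Has No Stationary Wealth Distribution.'' arXiv:2612.29086.

\endgroup
\end{document}
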